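\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\II}{\mathrm{I}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\cc}{\mathbf{cc}}
\newcommand{\scc}{\mathbf{sc}}
\newcommand{\wf}{\mathbf{wf}}
\newcommand{\wc}{\mathbf{wc}}
\newcommand{\triv}{\mathbf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
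\newtheorem*{claim}{Claim}

\title{Elementary Submodels, Ramsey-like Ideals, and a Single Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holy and L\"ucke attached ideals to large cardinal notions up to measurability and proved a structure theorem for many of these ideals. We extend their theorem to the strongest Ramsey-like notions in their classification, and we determine which of its clauses remain provable there. In ZFC, we locate the $\cc^\forall_\omega$-Ramsey and the $\Delta^\forall_\omega$-Ramsey cardinals strictly below and strictly above ineffable Ramseyness in consistency strength. In $L[U]$, we show that both of their ideals are dual to $U$, which refutes a conjecture of Holy and L\"ucke. We also construct a model in which the measurable ideal is not precipitous. These results answer six of the seven questions in their paper.
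\end{abstract}

\maketitle

\section{Introduction}

Many large cardinals below a measurable one can be described through ultrafilters for small models of set theory. Holy and L\"ucke \cite{HL} classified such descriptions by the amenability and normality of the ultrafilters. To each description they attached the ideal of all sets that the relevant ultrafilters avoid. Their structure theorem \cite[Theorem 1.5]{HL} covers twelve notions and exhibits four regularities:
\begin{itemize}
\item Direct implications are mirrored by inclusions between the ideals.
\item The ideal of a notion contains the set of ordinals that lack a notion of lower consistency strength.
\item No ideal contains the set of ordinals that lack its own notion.
\item Below measurability, no ideal has an atomic quotient.
\end{itemize}
The strongest notions in their classification \cite[Table 3]{HL} are missing from this theorem, and even their order was left open. We extend the theorem to these notions. We also show that the last two regularities break down among them, and we identify where.

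\subsection{Ramsey-like cardinals and their ideals}

Let $\kappa$ be inaccessible. A \emph{weak $\kappa$-model} is a $\mathrm{ZFC}^-$-model $M$ of size $\kappa$ with $\kappa+1\subseteq M$. We call $(M,U)$ a \emph{pair} if the following hold:
\begin{itemize}
\item $M$ is a weak $\kappa$-model that is either transitive with $V_\kappa\in M$, or elementary in $\HH(\theta)$ for some regular $\theta>\kappa$.
\item $U$ is a uniform ultrafilter on $\pow(\kappa)\cap M$ that is \emph{$M$-normal}, that is, closed under diagonal intersections of sequences in $M$.
\item $U$ is \emph{$\kappa$-amenable}, that is, $\{\xi<\kappa\mid X_\xi\in U\}\in M$ whenever $\langle X_\xi\mid\xi<\kappa\rangle\in M$.
\end{itemize}
We consider the following properties of pairs. All but the last appear in \cite{HL}.
\begin{itemize}
\item $\triv$: no further requirement.
\item $\wf$: the ultrapower $\Ult(M,U)$ is well-founded.
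\item $\cc$, $\scc$: every intersection of countably many elements of $U$ is nonempty, respectively stationary ($U$ is \emph{countably complete}, respectively \emph{stationary-complete}).
\item $\infty$, $\Delta$: every diagonal intersection of elements of $U$ is unbounded, respectively stationary ($U$ is \emph{genuine}, respectively \emph{normal}).
\item $\wc$: every intersection of countably many elements of $U$ is $\Pi^1_1$-indescribable.
\end{itemize}

\begin{definition}[{\cite[Section 9]{HL}}]
Let $\Psi$ be a property of pairs, let $\alpha\leq\kappa$ be regular and infinite, and let $A\subseteq\kappa$.
\begin{enumerate}
\item $A$ is \emph{$\Psi^\kappa_\alpha$-Ramsey} if for every $x\subseteq\kappa$ there is a pair $(M,U)$ satisfying $\Psi$ such that $x\in M$, $A\in U$, and $M$ is transitive and closed under ${<}\alpha$-sequences.
\item For regular $\theta>\kappa$, the set $A$ is \emph{$\Psi^\theta_\alpha$-Ramsey} if the same holds for every $x\in\HH(\theta)$, with $M\prec\HH(\theta)$ in place of transitivity. It is \emph{$\Psi^\forall_\alpha$-Ramsey} if this is true for all such $\theta$.
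\item $\II\Psi^\vartheta_\alpha(\kappa)$ is the ideal of subsets of $\kappa$ that are not $\Psi^\vartheta_\alpha$-Ramsey. We write $\NN\Psi^\vartheta_\alpha(\kappa)$ for the set of $\gamma<\kappa$ that are not $\Psi^\vartheta_\alpha$-Ramsey, where any occurrence of $\kappa$ in the indices is read as $\gamma$.
\end{enumerate}
\end{definition}

Table \ref{table:names} fixes our abbreviations. For the agreement of its first two rows with the classical partition properties, see \cite[Theorems 1.2 and 1.4]{HL}. The \emph{measurable ideal} $\II^\kappa_{\prec ms}$ consists of the sets that belong to no normal ultrafilter on $\kappa$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Cardinal & Definition & Ideal & Ordinals lacking the property\\ \hline
Ramsey & $\cc^\kappa_\omega$ & $\II^\kappa_R$ & $\NN^\kappa_R$\\
ineffably Ramsey & $\scc^\kappa_\omega$ & $\II^\kappa_{iR}$ & $\NN^\kappa_{iR}$\\
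strongly Ramsey & $\triv^\kappa_\kappa$ & $\II^\kappa_{stR}$ & $\NN^\kappa_{stR}$\\
$\omega$-Ramsey & $\wf^\forall_\omega$ & $\II^\kappa_{\prec wR}$ & $\NN^\kappa_{\omega R}$\\
$\cc^\forall_\omega$-Ramsey & $\cc^\forall_\omega$ & $\II^\kappa_{\prec R}$ & $\NN^\kappa_{\prec R}$\\
$\Delta^\forall_\omega$-Ramsey & $\Delta^\forall_\omega$ & $\II^\kappa_{\prec nR}$ & $\NN^\kappa_{nR}$\\ \hline
\end{tabular}
\medskip
\caption{Notation}\label{table:names}
\end{table}

\subsection{The ordering of the ideals}

Our first theorem collects the results that are provable in ZFC. Its main content is Item (1) and the first statements of Items (3) and (5). Items (2) and (4) are implicit in \cite[Section 9]{HL} and are listed to complete the picture. The equalities in Item (3) follow easily from a construction of Carmody, Gitman and Habi\v c \cite{CGH}. The statement about strongly Ramsey cardinals in Item (5) is a variant of an argument of Gitman and Schlicht \cite{GS}. For Ramsey and ineffably Ramsey cardinals, Item (6) is due to Feng \cite{Feng}.

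\begin{theorem}\label{thm:ZFC}
\begin{enumerate}
\item If $\kappa$ is $\omega$-Ramsey, then $\pow(\kappa)/\II^\kappa_{\prec wR}$ is atomless.
\item If $\kappa$ is $\cc^\forall_\omega$-Ramsey, then $\II^\kappa_{\prec wR}\cup\II^\kappa_R\cup\{\NN^\kappa_R\}\subseteq\II^\kappa_{\prec R}$.
\item If $\kappa$ is ineffably Ramsey, then $\NN^\kappa_{\prec R}\in\II^\kappa_{iR}$, $\II^\kappa_{\prec R}\nsubseteq\II^\kappa_{iR}$, and $\II^\kappa_{iR}=\II\infty^\kappa_\omega(\kappa)=\II\Delta^\kappa_\omega(\kappa)$.
\item If $\kappa$ is $\Delta^\forall_\omega$-Ramsey, then $\II^\kappa_{\prec R}\cup\II^\kappa_{iR}\cup\{\NN^\kappa_{iR}\}\subseteq\II^\kappa_{\prec nR}$.
\item If $\kappa$ is $\wc^\kappa_\omega$-Ramsey, then $\NN^\kappa_{nR}\in\II\wc^\kappa_\omega(\kappa)$. If $\kappa$ is strongly Ramsey, then $\NN^\kappa_{nR}\in\II^\kappa_{stR}$.
\item If $\Psi\in\{\cc,\scc,\infty,\Delta\}$, $\vartheta\in\{\kappa,\kappa^+\}$ and $\kappa$ is $\Psi^\vartheta_\alpha$-Ramsey, then $\NN\Psi^\vartheta_\alpha(\kappa)\notin\II\Psi^\vartheta_\alpha(\kappa)$.
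\end{enumerate}
\end{theorem}

Since $\NN^\kappa_R\subseteq\NN^\kappa_{\prec R}$ and $\NN^\kappa_{iR}\subseteq\NN^\kappa_{nR}$, Items (3) and (5) strengthen the clauses $\NN^\kappa_R\in\II^\kappa_{iR}$ and $\NN^\kappa_{iR}\in\II^\kappa_{stR}$ of \cite[Theorem 1.5]{HL}. We obtain the following strict ordering by consistency strength:
\[
\text{Ramsey}\ <\ \cc^\forall_\omega\text{-Ramsey}\ <\ \text{ineffably Ramsey}\ <\ \Delta^\forall_\omega\text{-Ramsey}\ <\ \wc^\kappa_\omega\text{-Ramsey}.
\]
The middle notion is equivalent to both $\infty^\kappa_\omega$-Ramseyness and $\Delta^\kappa_\omega$-Ramseyness. It neither implies nor is implied by $\cc^\forall_\omega$-Ramseyness. Together with Item (6), this answers Questions 17.3, 17.5 and 17.6 of \cite{HL}.

The upper bound for $\Delta^\forall_\omega$-Ramseyness given in \cite[Proposition 13.2]{HL} is an $\omega_1$-Ramsey cardinal, that is, a $\triv^\forall_{\omega_1}$-Ramsey cardinal. Our bound is much lower. For orientation, the argument for \cite[Theorem 2.10]{Cody} identifies the $\wc^\kappa_\omega$-Ramsey cardinals with Cody's $1$-$\Pi^1_1$-Ramsey cardinals, which lie below the $\Pi_2$-Ramsey cardinals of Feng's hierarchy. Further work on Ramsey-like ideals and their operators can be found in \cite{CH} and \cite{Holy}.

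\subsection{The limits of the structure theorem}

The second theorem shows that the remaining clauses of \cite[Theorem 1.5]{HL} cannot be added to Theorem \ref{thm:ZFC}.

\begin{theorem}\label{thm:LU}
Assume that $V=L[U]$, where $U$ is a normal ultrafilter on $\kappa$.
\begin{enumerate}
\item For every uncountable regular $\alpha\leq\kappa$,
\[
\II^\kappa_{\prec R}=\II^\kappa_{\prec nR}=\II\triv^\forall_\alpha(\kappa)=\II\Delta^\forall_\alpha(\kappa)=\II^\kappa_{\prec ms}=\pow(\kappa)\setminus U.
\]
In particular, the quotients by these ideals are atomic.
\item $\NN^\kappa_{\omega R}\subseteq\NN^\kappa_{\prec R}\subseteq\NN^\kappa_{nR}\in\II^\kappa_{\prec wR}\subseteq\II^\kappa_{\prec R}\subseteq\II^\kappa_{\prec nR}$.
\end{enumerate}
\end{theorem}

In \cite[Section 1.4]{HL} it is conjectured that measurability is distinguished from all weaker notions by the possibility of an atomic quotient. Item (1) refutes this for a notion that is weaker in consistency strength than ineffable Ramseyness. The hypothesis is optimal, since an atom yields a normal ultrafilter. Item (2) gives negative answers to both parts of Question 17.2 of \cite{HL}, and hence to Question 17.1. Table \ref{table:status} shows the resulting picture. Its first three rows come from \cite{HL} together with Theorem \ref{thm:ZFC}(3).

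\begin{table}[h]
\begin{tabular}{|l|l|c|c|}
\hline
Models & $\Psi$ & $\NN\Psi\notin\II\Psi$ & Quotient not atomic\\ \hline
transitive & $\wf$ & provable & provable\\
transitive & $\cc$ & provable & provable\\
transitive & $\scc$, $\infty$, $\Delta$ & provable & provable\\ \hline
elementary & $\wf$ & fails in $L[U]$ & provable\\
elementary & $\cc$ & fails in $L[U]$ & fails in $L[U]$\\
elementary & $\scc$, $\infty$, $\Delta$ & fails in $L[U]$ & fails in $L[U]$\\ \hline
\end{tabular}
\medskip
\caption{The ideals $\II\Psi^\kappa_\omega(\kappa)$ (upper half) and $\II\Psi^\forall_\omega(\kappa)$ (lower half)}\label{table:status}
\end{table}

\subsection{Precipitousness}

The measurable ideal is precipitous in the models studied in \cite[Section 16]{HL}, and Question 17.7 of that paper asks whether this is always so. It is not.

\begin{theorem}\label{thm:prec}
Assume that $V=L[U]$, where $U$ is a normal ultrafilter on $\kappa$. There is a forcing extension in which $\kappa$ is measurable and every generic ultrapower by $\II^\kappa_{\prec ms}$ is ill-founded.
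\end{theorem}

\section{Some basic notions}

Throughout, $\kappa$ is inaccessible. This costs nothing, because each of the notions above implies inaccessibility \cite[Section 4]{HL}. All ideals $\II\Psi^\vartheta_\alpha(\kappa)$ are normal, though possibly improper \cite[Lemma 2.3]{HL}.

If $(M,U)$ is a pair, then the ultrapower map has critical point $\kappa$, and the $\HH(\kappa^+)$ of the ultrapower can be identified with that of $M$ \cite[Lemma 3.5]{HL}. In particular, $U$ contains the set of inaccessibles and every club in $M$. If $M\prec\HH(\theta)$ and $\bar\theta\in M$ is regular with $\bar\theta>\kappa$, then $(M\cap\HH(\bar\theta),U)$ is a pair that inherits each of our properties. Hence a set that is $\Psi^\theta_\omega$-Ramsey for unboundedly many $\theta$ is $\Psi^\forall_\omega$-Ramsey, and such a set is also $\Psi^\kappa_\omega$-Ramsey.

\begin{lemma}\label{lem:limit}
Let $(M,U)$ be a pair, let $X\in U$, and let $\langle e_\gamma\mid\gamma\in X\rangle\in M$ satisfy $e_\gamma\subseteq V_\gamma$. Then there is $e\subseteq V_\kappa$ in $M$ with $\{\gamma\in X\mid e_\gamma=e\cap V_\gamma\}\in U$.
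\end{lemma}

\begin{proof}
In the ultrapower, the sequence represents a subset $e$ of $V_\kappa$. This set lies in $M$ and is also represented by $\gamma\mapsto e\cap V_\gamma$.
\end{proof}

We call $e$ the \emph{$U$-limit} of the sequence. An unbounded set $H\subseteq\kappa$ \emph{generates} $U$ if every element of $U$ contains a final segment of $H$. Such ultrafilters are called certified in \cite{CGH}.

\begin{lemma}\label{lem:normal}
Let $(M,U)$ be a pair.
\begin{enumerate}
\item If $H$ generates $U$, then $U$ is countably complete. If $H$ is also stationary, then $U$ is normal.
\item $U$ is genuine if and only if it is normal. In this case it is stationary-complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first statement is clear. Given $\langle X_\xi\mid\xi<\kappa\rangle$ from $U$, choose $b(\xi)<\kappa$ with $H\setminus b(\xi)\subseteq X_\xi$. Every closure point of $b$ in $H$ lies in $\Delta_\xi X_\xi$.

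(2) Suppose that $U$ is genuine. Let $\langle X_\xi\mid\xi<\kappa\rangle$ be a sequence from $U$ and let $C$ be a club. Put $c(\xi)=\min(C\setminus(\xi+1))$ and $X'_\xi=X_\xi\setminus(c(\xi)+1)\in U$. Every nonzero element of $\Delta_\xi X'_\xi$ is a limit point of $C$ and lies in $\Delta_\xi X_\xi$. So $U$ is normal. The other statements are immediate.
\end{proof}

By Item (2), the descriptions of weak ineffability through genuine ultrafilters in \cite{HL} and \cite{NW} must be read with one prescribed enumeration in place of all sequences. We do not use these descriptions.

\begin{proof}[Proof of Theorem \ref{thm:ZFC}(2) and (4)]
The inclusions between ideals follow from the remarks above, since $\Delta$ implies $\scc$, $\scc$ implies $\cc$, and $\cc$ implies $\wf$. Let $(M,U)$ be a pair with $M\prec\HH(\theta)$. Then the $V_{\kappa+1}$ of the ultrapower is an elementary submodel of $V_{\kappa+1}$. Ramseyness and ineffable Ramseyness of $\kappa$ are first-order properties of $V_{\kappa+1}$. Thus $\NN^\kappa_R\notin U$ if $\kappa$ is Ramsey, and $\NN^\kappa_{iR}\notin U$ if $\kappa$ is ineffably Ramsey.
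\end{proof}

The same argument shows that $\NN^\kappa_{iR}\in\II^\kappa_{\prec R}$ whenever $\kappa$ is ineffably Ramsey. Since $\NN^\kappa_{iR}\notin\II^\kappa_{iR}$ by \cite{Feng}, this proves the non-inclusion in Theorem \ref{thm:ZFC}(3). It also shows that the least ineffably Ramsey cardinal is not $\cc^\forall_\omega$-Ramsey.

\section{$\omega$-Ramsey cardinals}

In this section we prove Theorem \ref{thm:ZFC}(1). The usual splitting arguments apply to ideals that are definable over $\HH(\kappa^+)$ (see \cite[Section 4]{CodyIdeals}), and no such definition of the $\omega$-Ramsey ideal is available. Instead, we use an absoluteness argument for small pieces of an elementary embedding. The idea is related to Gitman's proof that $2$-iterable cardinals are limits of $\omega$-Ramsey cardinals \cite[Section 2]{GS}, and to the analysis of strategic $\omega$-Ramsey cardinals in \cite{NW}.

\begin{lemma}\label{lem:split}
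Let $D$ be a normal ultrafilter on $\kappa$, let $A\in D$, and let $\theta>\kappa$ be regular. Then $A$ has a $\wf^\theta_\omega$-Ramsey subset that is not in $D$.
\end{lemma}

\begin{proof}
Let $j\colon V\to N$ be the ultrapower map of $D$. Put $\mathcal H_1=j(\HH(\theta))$ and $\mathcal H_2=j(\mathcal H_1)$. Let $\mathcal F_0$ be the set of partial elementary maps $\pi$ from $\mathcal H_1$ to $\mathcal H_2$ of size $\kappa$ such that $\pi$ is the identity on $\kappa$, $\pi(\kappa)=j(\kappa)$ and $\kappa\in\pi(A)$. Let $\mathcal F_{\xi+1}$ consist of those $\pi\in\mathcal F_\xi$ such that, for every $X\subseteq\mathcal H_1$ of size at most $\kappa$, some extension of $\pi$ in $\mathcal F_\xi$ is defined on all of $X$. Take intersections at limit stages, and let $\mathcal F$ be the eventual value.

Since $N$ is closed under $\kappa$-sequences, it computes this recursion correctly, so $\mathcal F\in N$. By induction, $\mathcal F$ contains $j\res X$ for every $X\subseteq\mathcal H_1$ of size $\kappa$ with $(\kappa+1)\cup\{A\}\subseteq X$. Therefore
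\[
E=\{B\subseteq\kappa\mid \kappa\in\pi(B)\text{ for some }\pi\in\mathcal F\text{ with }B\in\dom(\pi)\}
\]
is an element of $N$ that contains $D$ as a subset. As $D\notin N$, we can fix $B\in E\setminus D$ and a witness $\pi_0$ for $B\in E$. We show that $A\cap B$ is $\wf^\theta_\omega$-Ramsey.

Given $x\in\HH(\theta)$, pick a weak $\kappa$-model $M_0\prec\HH(\theta)$ with $x,A,B\in M_0$. Given $M_n$ and $\pi_n$, extend $\pi_n$ to some $\pi_{n+1}\in\mathcal F$ that is defined on $j[M_n]\cup(\pow(\kappa)\cap M_n)$. Put
\[
W_n=\{X\in\pow(\kappa)\cap M_n\mid\kappa\in\pi_{n+1}(X)\},
\]
and pick a weak $\kappa$-model $M_{n+1}\prec\HH(\theta)$ with $M_n,W_n\in M_{n+1}$. Let $M$, $W$ and $\pi$ be the respective unions.

The map $k=\pi\circ j\res M$ is an elementary embedding of $M$ into $\mathcal H_2$ that fixes all ordinals below $\kappa$. For $X\in\pow(\kappa)\cap M$ we have $X=j(X)\cap\kappa$, and hence $\pi(X)=k(X)\cap j(\kappa)$. So $W=\{X\mid\kappa\in k(X)\}$. It follows that $W$ is a uniform, $M$-normal ultrafilter whose ultrapower embeds into the transitive set $\mathcal H_2$. It is $\kappa$-amenable because every $W_n$ lies in $M$, and it contains $A\cap B$.
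\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZFC}(1)]
Suppose that $A$ represents an atom. Then $D=\{B\mid A\setminus B\in\II^\kappa_{\prec wR}\}$ is a normal ultrafilter containing $A$ \cite[Lemma 16.3]{HL}. By Lemma \ref{lem:split}, a single set $B\subseteq A$ outside $D$ is $\wf^\theta_\omega$-Ramsey for unboundedly many $\theta$. Hence $B\notin\II^\kappa_{\prec wR}$. But $\kappa\setminus B\in D$ means that $B\in\II^\kappa_{\prec wR}$.
\end{proof}

\section{$\cc^\forall_\omega$-Ramsey and $\Delta^\forall_\omega$-Ramsey cardinals}

We next describe these two notions without reference to models. The description is a stripped-down form of the filter games of Holy and Schlicht \cite{HS}; compare \cite[Lemma 9.5]{HL}. Call a subset of an inaccessible cardinal \emph{$0$-large} if it is unbounded, and \emph{$1$-large} if it is stationary.

\begin{definition}
Let $\gamma$ be inaccessible. In this paper, a \emph{$\gamma$-list} is a sequence $\langle d_\xi\mid\xi<\gamma\rangle$ of functions $d_\xi\colon\xi\to\xi$. A \emph{strategy on $\gamma$} is a map $\sigma$ that assigns a $\gamma$-list to each finite sequence of functions from $\gamma$ to $\gamma$. For a sequence $\vec t=\langle t_n\mid n<\omega\rangle$ of such functions, let
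\[
Z(\sigma,\vec t\,)=\{\xi<\gamma\mid\sigma(\vec t\res n)_\xi=t_n\res\xi\text{ for all }n<\omega\}.
\]
For $i<2$, a set $A\subseteq\gamma$ has the \emph{$i$-list property} if for every strategy $\sigma$ on $\gamma$ there is $\vec t$ such that $A\cap Z(\sigma,\vec t\,)$ is $i$-large.
\end{definition}

If $(M,U)$ is a pair and $d\in M$ is a $\kappa$-list, then the $U$-limit of $d$ is a function $t\colon\kappa\to\kappa$ in $M$ with $\{\xi\mid d_\xi=t\res\xi\}\in U$.

\begin{lemma}\label{lem:local}
Let $A\subseteq\kappa$.
\begin{enumerate}
\item $A$ has the $0$-list property if and only if it is $\cc^\forall_\omega$-Ramsey.
\item $A$ has the $1$-list property if and only if it is $\scc^\forall_\omega$-Ramsey, if and only if it is $\Delta^\forall_\omega$-Ramsey.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a strategy on $\kappa$, and let $(M,U)$ be a pair with $\sigma\in M\prec\HH((2^\kappa)^+)$ and $A\in U$. Recursively let $t_n$ be the $U$-limit of $\sigma(\vec t\res n)$. Then $A\cap Z(\sigma,\vec t\,)$ is an intersection of countably many elements of $U$. It is unbounded if $U$ is countably complete, because $U$ contains all final segments of $\kappa$. It is stationary if $U$ is stationary-complete.

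Conversely, suppose that $A$ has the $i$-list property. Let $\theta>\kappa$ be regular and let $x\in\HH(\theta)$. For each finite sequence $s$ of functions from $\kappa$ to $\kappa$, choose a weak $\kappa$-model $M_s\prec\HH(\theta)$ and an enumeration $r^s=\langle r^s_\eta\mid\eta<\kappa\rangle$ of the regressive functions on $\kappa$ in $M_s$. We arrange that $x,A\in M_\emptyset$ and that $M_s,r^s,t\in M_{s^\frown\langle t\rangle}$. Define a strategy by
\[
\sigma(s)_\xi(\eta)=r^s_\eta(\xi)\qquad(\eta<\xi<\kappa).
\]
Pick $\vec t$ such that $H=A\cap Z(\sigma,\vec t\,)$ is $i$-large. Let $M=\bigcup_nM_{\vec t\res n}$, and let $U$ consist of the subsets of $\kappa$ in $M$ that contain a final segment of $H$.

For $s=\vec t\res n$, the function $r^s_\eta$ has the constant value $t_n(\eta)$ on $H\setminus(\eta+1)$. So every regressive function in $M$ is constant on a set in $U$. Characteristic functions are regressive from $2$ onwards, so $U$ is a uniform, $M$-normal ultrafilter containing $A$. Moreover, $U\cap M_s$ is definable from $M_s$, $r^s$ and $t_n$, and therefore lies in $M$. Thus $(M,U)$ is a pair, and $H$ generates $U$. Lemma \ref{lem:normal} finishes the proof.
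\end{proof}

In particular, whether a cardinal $\gamma<\kappa$ has one of these two properties is decided in $V_\kappa$. This is why the statements in Theorem \ref{thm:ZFC} yield strict increases in consistency strength.

\section{Ineffably Ramsey cardinals}

We now complete the proof of Theorem \ref{thm:ZFC}. A familiar reflection argument plays an ultrafilter against a strategy from its own ultrapower (see \cite[Theorem 5.10]{HS} and \cite{GS}). It needs the resulting run to belong to the model, and so it requires closure under countable sequences. The next lemma avoids this requirement by reflecting the run to a smaller cardinal.

\begin{lemma}\label{lem:reflect}
Let $(M,U)$ be a pair with $M$ transitive, and let $i<2$. Assume that whenever $H$ is an intersection of countably many elements of $U$ and consists of inaccessibles, there is $\gamma\in H$ such that $H\cap\gamma$ is $i$-large in $\gamma$. Then $U$ contains the set of inaccessible $\gamma<\kappa$ with the $i$-list property.
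\end{lemma}

\begin{proof}
Otherwise, the set $B$ of inaccessibles without this property is in $U$. As $V_\kappa\in M$, the model $M$ contains a sequence $\langle\sigma_\gamma\mid\gamma\in B\rangle$ of strategies that witness the failures.

We recursively define functions $t_n\colon\kappa\to\kappa$ in $M$. Given $t_0,\dots,t_{n-1}$, let $B_n\in U$ be the set of $\gamma\in B$ that are closed under these functions. For $\gamma\in B_n$, put
\[
e^n_\gamma=\sigma_\gamma(t_0\res\gamma,\dots,t_{n-1}\res\gamma).
\]
The $U$-limit $d^n$ of these $\gamma$-lists is a $\kappa$-list in $M$. Let $t_n$ be the $U$-limit of $d^n$. Then
\[
X_n=\{\gamma\in B_n\mid e^n_\gamma=d^n\res\gamma\text{ and }d^n_\gamma=t_n\res\gamma\}\in U.
\]

Put $H=\bigcap_nX_n$, and pick $\gamma\in H$ such that $H\cap\gamma$ is $i$-large in $\gamma$. Then $\gamma$ is closed under every $t_n$. Let $\vec s=\langle t_n\res\gamma\mid n<\omega\rangle$. For $\xi\in H\cap\gamma$ and $n<\omega$, we have
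\[
\sigma_\gamma(\vec s\res n)_\xi=d^n_\xi=t_n\res\xi=s_n\res\xi.
\]
So $H\cap\gamma\subseteq Z(\sigma_\gamma,\vec s\,)$, which contradicts the choice of $\sigma_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZFC}(3) and (5)]
Let $(M,U)$ be a pair with $M$ transitive, and let $H$ be as in Lemma \ref{lem:reflect}.

If $U$ is stationary-complete, then $H$ contains one of its limit points. By Lemmas \ref{lem:local} and \ref{lem:reflect}, $\NN^\kappa_{\prec R}\notin U$. If $\wc$ holds, then the $\Pi^1_1$-statement that $H$ is stationary reflects to some $\gamma\in H$, and so $\NN^\kappa_{nR}\notin U$. If $M$ is closed under countable sequences, then $H\in U$ and $H$ is stationary in the ultrapower. Then $H\cap\gamma$ is stationary for $U$-almost all $\gamma$, and again $\NN^\kappa_{nR}\notin U$.

It remains to prove the equalities in (3). By Lemma \ref{lem:normal}(2), it suffices to show that every $\scc^\kappa_\omega$-Ramsey set $A$ is $\Delta^\kappa_\omega$-Ramsey. We follow the construction of $\omega$-special models in \cite[Section 2]{CGH}.

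Given $x\subseteq\kappa$, take a transitive pair $(M,U)$ satisfying $\scc$ with $x\in M$ and $A\in U$. Let $j\colon M\to N$ be its transitive ultrapower. The structure $\mathcal H=\HH(\kappa^+)^M$ is an element of the ZFC-model $V^N_{j(\kappa)}$. So each element of $\mathcal H$ lies in a transitive elementary submodel of $\mathcal H$ that itself belongs to $\mathcal H$. Choose such submodels $M_n$ with $V_\kappa,x,A\in M_0$ and $M_n,U\cap M_n\in M_{n+1}$. Their union $M'$ forms a pair with $U'=U\cap M'$. Let $H_n\in U$ be the diagonal intersection of an enumeration of $U\cap M_n$ in $M$. Then $\bigcap_nH_n$ is stationary and generates $U'$, so $U'$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZFC}(6)]
By \cite[Lemma 9.15]{HL}, the conclusion holds for every $\Psi$ with the following transfer property. If $(M_0,U_0)$ is a transitive pair satisfying $\Psi$, and $(M_1,U_1)\in\HH(\kappa^+)^{M_0}$ is a transitive pair satisfying $\Psi$ in $N=\Ult(M_0,U_0)$, then $(M_1,U_1)$ satisfies $\Psi$ in $V$.

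Since $U_1$ has size $\kappa$ in $N$ and $V_\kappa\subseteq N$, every countable sequence from $U_1$ lies in $N$. This settles the case $\Psi=\cc$.

In the other cases, $U_0$ is stationary-complete. If $S\subseteq\kappa$ is stationary in $N$, then the set of inaccessible $\gamma$ at which $S$ reflects belongs to $U_0$. This set is therefore stationary, and so $S$ is stationary in $V$. This settles the case $\Psi=\scc$. For $\Psi=\Delta$, apply this to the diagonal intersection $S$ of an enumeration of $U_1$ in $N$. Every diagonal intersection of elements of $U_1$ contains the intersection of $S$ with a club, so $U_1$ is normal. The case $\Psi=\infty$ follows from Lemma \ref{lem:normal}(2), applied in $N$ and in $V$.
\end{proof}

\section{Ramsey-like ideals in $L[U]$}\label{sec:LU}

In this section, $V=L[U]$ and $U$ is a normal ultrafilter on $\kappa$. By Kunen \cite{Kunen}, $\kappa$ is the only measurable cardinal and $U$ is its only normal ultrafilter. We prove Theorem \ref{thm:LU} by applying the ultrafilter of a pair to the first level of the core model that collapses $M\cap\kappa^+$. This technique goes back to Dodd and Jensen \cite{DJ}, and Proposition \ref{prop:unique} is an instance of the familiar uniqueness of the next measure. For related results in $L[U]$ on generic ultrafilters that measure all subsets of $\kappa$, see \cite[Section 4]{KS}.

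We use the terminology of \cite{Steel}. The universe is that of a proper class premouse $K$ whose levels $K|\beta$ are sound and iterable. Its sequence contains only measures of order zero, so all iterations are linear. The largest cardinal of an active level is the successor of the critical point of its top measure. We need the following standard facts, for which see \cite{MS} and \cite[Sections 2--5]{Steel}.

\begin{fact}\label{fact:fs}
\begin{enumerate}
\item An $n$-sound premouse is $n$-iterable if club many of its countable elementary substructures admit weak $n$-embeddings into levels of $K$.
\item The coiteration of two iterable premice terminates. One of the last models is reached without a drop in model or degree and is an initial segment of the other.
\item The map of a drop-free iteration of degree $n$ is an $n$-embedding. If all critical points are at least $\rho_{n+1}$, then it preserves $\rho_{n+1}$ and $p_{n+1}$.
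\item If an iteration drops, and its last drop is to the premouse $P^*$ and the degree $m$, then its last model is not $(m+1)$-sound and has the same $\rho_{m+1}$ as $P^*$.
\item An iteration whose critical points exceed $\alpha$ adds no subsets of $\alpha$.
\item If $\pi\colon\mathcal H\to K|\beta$ is elementary, and the critical point of $\pi$ is a cardinal of $K$ equal to $\rho_\omega(\mathcal H)$, then $\mathcal H$ is a level of $K$.
\end{enumerate}
\end{fact}

Fix a regular $\theta\geq\kappa^{++}$ and a weak $\kappa$-model $M\prec\HH(\theta)$ with $U,K|\kappa^+\in M$. Note that $(M,U\cap M)$ is a pair satisfying $\Delta$. Put $\alpha=M\cap\kappa^+$. Then $K|\alpha$ is a passive $\mathrm{ZFC}^-$-model with universe $M\cap\HH(\kappa^+)$.

Let $Q$ be the first level of $K$ above $\alpha$ with $\rho_\omega(Q)=\kappa$. Fix $n$ with $\rho_{n+1}(Q)=\kappa<\rho_n(Q)$, and let $p=p_{n+1}(Q)$. Then $\pow(\kappa)\cap Q=\pow(\kappa)\cap M$, and $Q$ is the $r\Sigma_{n+1}$-hull of $\kappa\cup p$. As usual, we suppress the parameters of lower degree, which $n$-embeddings preserve.

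Call an $m$-iterable premouse $P$ \emph{suitable} if $\rho_m(P)>\kappa$, $K|\alpha$ is an initial segment of $P$, $\alpha=(\kappa^+)^P$, and no measure on the sequence of $P$ with critical point at most $\kappa$ is total.

\begin{lemma}\label{lem:suitable}
Let $(M,W)$ be a pair.
\begin{enumerate}
\item Suppose that $\Ult(M,W)$ is well-founded, and let $P_W$ be the image of $K|\kappa$ in its transitive collapse. Then $P_W$ is a suitable $\mathrm{ZFC}$-model without total measures.
\item Suppose that $W$ is countably complete, and let $j_W\colon Q\to Q_W=\Ult_n(Q,W)$ be the fine ultrapower. Then $Q_W$ is suitable at degree $n$, $P_W=j_W(K|\kappa)$, $\rho_{n+1}(Q_W)=\kappa$ and $p_{n+1}(Q_W)=j_W(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j\colon M\to N$ be the ultrapower map. By elementarity, $P_W$ is a premouse that satisfies ZFC and has no measurable cardinals. Amenability gives $\alpha=(\kappa^+)^{P_W}$.

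Let $\kappa<\beta<\alpha$ with $\rho_\omega(K|\beta)=\kappa$. By Fact \ref{fact:fs}(6), for club many $\gamma<\kappa$ the collapse of the hull of $\gamma$ in $K|\beta$ is a level of $K|\kappa$. These collapses represent $K|\beta$ in $N$, so $K|\beta$ is a level of $P_W$. Such $\beta$ are cofinal in $\alpha$, and hence $K|\alpha$ is an initial segment of $P_W$.

Finally, let $\bar P$ be a countable premouse that embeds elementarily into $P_W$. Then $\bar P\in V_\kappa$ and $j(\bar P)=\bar P$. By the absoluteness of well-foundedness, $N$ contains an elementary embedding of $\bar P$ into $P_W$. So $M$ contains one of $\bar P$ into $K|\kappa$. Fact \ref{fact:fs}(1) shows that $P_W$ is iterable.

(2) Since $\rho_n(Q)>\kappa$, every subset of $K|\kappa$ that is $r\Sigma_n$-definable over $Q$ lies in $M$. Thus the fine ultrapower is defined, $j_W$ is an $n$-embedding, and $j_W(K|\kappa)=P_W$.

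Take a countable elementary submodel $X$ of a large structure with $Q,W\in X$, and pick $\gamma\in\bigcap(W\cap X)$. The map $[f]\mapsto f(\gamma)$, for $f\in X$, is a weak $n$-embedding of $Q_W\cap X$ into $Q$. Hence $Q_W$ is well-founded and $n$-iterable. Since $j_W(\kappa)$ is a limit cardinal of $Q_W$, all subsets of $\kappa$ in $Q_W$ lie in $P_W$. So does every measure on its sequence with critical point at most $\kappa$. Now (1) shows that $Q_W$ is suitable.

The $r\Sigma_{n+1}$-theory of $\kappa\cup p$ in $Q$ is coded by a subset of $\kappa$ that is not in $Q$, and therefore not in $Q_W$. It equals the corresponding theory of $\kappa\cup j_W(p)$ in $Q_W$. As $V_\kappa\subseteq Q_W$, we get $\rho_{n+1}(Q_W)=\kappa$ and $p_{n+1}(Q_W)\leq j_W(p)$. The solidity witnesses for $p$ are mapped to generalized solidity witnesses for $j_W(p)$. So $j_W(p)$ is solid (see \cite[Section 7]{SZ}), and equality follows.
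\end{proof}

\begin{lemma}\label{lem:compare}
Let $(M,W)$ be a pair satisfying $\cc$, and let $P$ be suitable. In the coiteration of $P$ with $Q_W$, the following hold:
\begin{enumerate}
\item All critical points exceed $\alpha$.
\item If the $Q_W$-side does not drop, then its last model is not $(n+1)$-sound.
\item The $P$-side does not drop.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two premice agree up to $\alpha$, so only measures with index above $\alpha$ are used. Such a measure would be total if its critical point were at most $\kappa$. There are no such measures in $P$ or $Q_W$, and this is preserved by drops and by ultrapowers with larger critical points. Inductively, all critical points exceed $\kappa$. Being inaccessible in the relevant models, they exceed $\alpha$.

(2) Let $i\colon Q_W\to R$ be the iteration map. Then $R$ is $n$-sound, $\rho_{n+1}(R)=\kappa$ and $p_{n+1}(R)=i(j_W(p))$. The $r\Sigma_{n+1}$-hull of $\kappa\cup p_{n+1}(R)$ in $R$ is the range of $i\circ j_W$, and this range omits $\kappa$.

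(3) Suppose that the $P$-side drops, and let $R'$ be its last model. Then the other side does not drop, and its last model $R$ is an initial segment of $R'$. Proper initial segments of premice are sound, so $R=R'$ by (2).

Let the last drop on the $P$-side be to $P^*$ and the degree $m$. We claim that $\rho_{m+1}(P^*)>\kappa$. If this is a drop in model, then $P^*$ is a proper initial segment, of height above $\alpha$, of a premouse in which $\alpha$ is a cardinal. So all projecta of $P^*$ are at least $\alpha$. If only the degree drops, say from $m'$, then $\rho_{m+1}(P^*)\geq\rho_{m'}(P^*)>\kappa$. Here we use that the projectum of the current degree exceeds $\kappa$ throughout the iteration.

By Fact \ref{fact:fs}(4), $R$ is not $(m+1)$-sound and $\rho_{m+1}(R)>\kappa=\rho_{n+1}(R)$. Hence $m<n$, which contradicts the $n$-soundness of $R$.
\end{proof}

\begin{proposition}\label{prop:unique}
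If $(M,W)$ is a pair satisfying $\cc$, then $W=U\cap M$.
\end{proposition}

\begin{proof}
Put $W_0=W$ and $W_1=U\cap M$, and coiterate $Q_{W_0}$ with $Q_{W_1}$. By Lemma \ref{lem:compare}, applied in both directions, neither side drops and both last models are unsound. So the last models are the same premouse $R$. Let $i_\ell\colon Q_{W_\ell}\to R$ be the iteration maps. Both $i_0\circ j_{W_0}$ and $i_1\circ j_{W_1}$ are $n$-embeddings that fix all ordinals below $\kappa$ and send $p$ to $p_{n+1}(R)$. Since $Q$ is the hull of $\kappa\cup p$, they coincide. The critical points of $i_\ell$ exceed $\kappa$, so $X\in W_\ell$ holds if and only if $\kappa\in i_\ell(j_{W_\ell}(X))$. Thus $W_0=W_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LU}(1)]
Proposition \ref{prop:unique} gives $\pow(\kappa)\setminus U\subseteq\II^\kappa_{\prec R}$. If $A\in U$, then the pairs $(M,U\cap M)$ with $U,A\in M$ and ${}^{<\kappa}M\subseteq M$ show that $A\notin\II\Delta^\forall_\kappa(\kappa)$. Pairs whose models are closed under countable sequences satisfy $\cc$. So all the listed Ramsey-like ideals lie between $\II^\kappa_{\prec R}$ and $\II\Delta^\forall_\kappa(\kappa)$, and they equal $\pow(\kappa)\setminus U$. The same is true of $\II^\kappa_{\prec ms}$, by the uniqueness of $U$.
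\end{proof}

By Lemma \ref{lem:split}, Proposition \ref{prop:unique} fails if countable completeness is weakened to well-foundedness of the ultrapower. The following weaker statement survives.

\begin{proposition}\label{prop:wf}
If $(M,W)$ is a pair satisfying $\wf$, then every subset of $\alpha$ in $P_W$ belongs to $P_{U\cap M}$.
\end{proposition}

\begin{proof}
Coiterate $P_W$ with $Q_{U\cap M}$. The $P_W$-side does not drop, and $P_W$ has no total measures, so this side does not move. Let $R$ be the last model on the other side. If that side does not drop, then $R$ is unsound and cannot be an initial segment of the ZFC-model $P_W$. In every case, Fact \ref{fact:fs}(2) therefore shows that $P_W$ is an initial segment of $R$. So every subset of $\alpha$ in $P_W$ lies in $R$. By Fact \ref{fact:fs}(5), it lies in $Q_{U\cap M}$. By acceptability, it lies in $P_{U\cap M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LU}(2)]
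Only $\NN^\kappa_{nR}\in\II^\kappa_{\prec wR}$ needs proof. Let $T=\kappa\setminus\NN^\kappa_{nR}$. By Lemma \ref{lem:local}, $T$ is the set of inaccessibles that have the $1$-list property in $K|\kappa$.

We first check that $T\in U$. Given a strategy $\sigma$ on $\kappa$ in $\Ult(V,U)$, recursively let $t_k$ be the $U$-limit of $\sigma(\vec t\res k)$. Then $\vec t\in\Ult(V,U)$, and $Z(\sigma,\vec t\,)\in U$ is stationary. So $\kappa$ has the $1$-list property in $\Ult(V,U)$, and $T\in U$. Consequently, $\kappa$ has the $1$-list property in $P_{U\cap M}$.

Now let $(M,W)$ be a pair satisfying $\wf$, and let $\sigma$ be a strategy on $\kappa$ in $P_W$. Both $P_W$ and $P_{U\cap M}$ have $K|\alpha$ as their $\HH(\kappa^+)$. The strategy $\sigma$ is a subset of $K|\alpha$, so it is coded by a subset of $\alpha$ through the canonical well-order. By Proposition \ref{prop:wf}, it is a strategy in $P_{U\cap M}$. Hence there is $\vec t\in K|\alpha$ such that $Z(\sigma,\vec t\,)$ meets every club in $K|\alpha$. This shows that $\kappa$ has the $1$-list property in $P_W$, and so $T\in W$.

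The model $M\prec\HH(\theta)$ was arbitrary subject to $U,K|\kappa^+\in M$. Thus $\NN^\kappa_{nR}$ is not $\wf^\theta_\omega$-Ramsey.
\end{proof}

\section{The measurable ideal}

We continue to assume $V=L[U]$ and prove Theorem \ref{thm:prec}. Let $j_\nu\colon V\to M_\nu$ be the iterated ultrapowers of $U$, with factor maps $j_{\nu\nu'}$, and put $\kappa_\nu=j_\nu(\kappa)$.

We add $\kappa^+$ functions on $\kappa$ such that, modulo any normal ultrafilter, each of them is either zero or above all ground model functions. A nonzero value can then be pushed upwards by inserting one more ultrapower, and this leaves room for another function below it. Using powers of $U$ to build descending sequences in generic ultrapowers is an idea of Gitik \cite{Gitik}. The lifting arguments follow Kunen and Paris \cite{KP} and Magidor's method of partial master conditions; see \cite{Cummings}.

For $1\leq n<\omega$, we use the following standard properties. The model $M_n$ is closed under $\kappa$-sequences, $|j_n(\kappa^+)|=\kappa^+$, and
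\[
\kappa_1=\{j_n(h)(\kappa)\mid h\colon\kappa\to\kappa\}.
\]
Every element of $M_n$ has the form $j_n(F)(\kappa_0,\dots,\kappa_{n-1})$. So every set of size at most $\kappa_n$ in $M_n$ is contained in $j_n(Y)$ for some $Y$ of size $\kappa$.

Let $\PP_{\kappa+1}$ be the Easton support iteration that is trivial except at Mahlo cardinals $\gamma\leq\kappa$, where it uses the following poset $\QQ_\gamma$. Put $\Gamma_\gamma=\gamma^+\cup(\gamma^+\times({}^\gamma\gamma)^V)$. Call $Y\subseteq\Gamma_\gamma$ \emph{rooted} if $\beta\in Y$ whenever $(\beta,h)\in Y$. A condition consists of an ordinal $\hgt(q)<\gamma$ and a function $q$ on a rooted set of size less than $\gamma$ such that:
\begin{itemize}
\item For $\beta\in\dom(q)$, the value $q(\beta)$ is a function from $\hgt(q)+1$ to $\gamma$.
\item For $(\beta,h)\in\dom(q)$, the value $q(\beta,h)$ is a closed subset of $\hgt(q)+1$. For each $\xi$ in this set, either $q(\beta)(\xi)=0$ or $q(\beta)(\xi)>h(\xi)$.
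\end{itemize}
A stronger condition has a height and a domain that are at least as large, and it agrees with the weaker one on the old coordinates up to and including the old height.

The poset $\QQ_\gamma$ is ${<}\gamma$-closed. Indeed, we may take coordinatewise unions, and if the heights have no maximum, we give all functions the value $0$ at their supremum and add the supremum to all closed sets. Two conditions of equal height that agree on their common domain are compatible. So $\QQ_\gamma$ is $\gamma^+$-cc by the $\Delta$-system lemma. Thus $\PP_{\kappa+1}$ is $\sigma$-closed and $\kappa^+$-cc. We may regard it as a subset of $\HH(\kappa^+)$.

Let $G=G_\kappa*g$ be generic. For $y\in\Gamma_\kappa$, let $g(y)$ be the union of the $y$-coordinates of the conditions in $g$. By density, $f_\beta=g(\beta)$ is a function from $\kappa$ to $\kappa$, and $C_{\beta,h}=g(\beta,h)$ is a club. For $\xi\in C_{\beta,h}$, either $f_\beta(\xi)=0$ or $f_\beta(\xi)>h(\xi)$.

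Call $G'\in V[G]$ a \emph{base} if it is $\PP_{\kappa+1}$-generic over $V$, extends $G_\kappa$, and satisfies $\pow(\kappa)^{V[G]}\subseteq V[G']$. For example, $G$ is a base. Fix a base $G'$ and $1\leq n<\omega$. By the chain condition, $M_n[G']$ contains $\pow(\kappa)^{V[G]}$, and every set of $\kappa$ ordinals in $V[G]$ is covered by one in $M_n$ of size $\kappa$. Hence $M_n[G']$ is closed under $\kappa$-sequences in $V[G]$.

Write $j_n(\PP_\kappa)=\PP_{\kappa+1}*\dot\RR_n$. In $V[G]$, the poset $\RR_n=\dot\RR_n^{G'}$ is ${\leq}\kappa$-closed, and only $\kappa^+$ of its dense subsets lie in $M_n[G']$. So every condition in $\RR_n$ belongs to an $M_n[G']$-generic filter $F\in V[G]$. For any such $F$, the map $j_n$ lifts to
\[
j\colon V[G_\kappa]\to M_n[G'*F],
\]
and the target is again closed under $\kappa$-sequences. Call $q\in j(\QQ_\kappa)$ \emph{correct} if $\hgt(q)\geq\kappa$ and the following hold whenever $j(y)\in\dom(q)$:
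\begin{itemize}
\item The part of $q(j(y))$ below $\kappa$ is $g(y)$.
\item If $y$ is an ordinal, then $q(j(y))(\kappa)$ is either $0$ or at least $\kappa_1$.
\end{itemize}

\begin{lemma}\label{lem:lift}
Every correct condition belongs to an $M_n[G'*F]$-generic filter $g^*\in V[G]$ with $j[g]\subseteq g^*$.
\end{lemma}

\begin{proof}
Decreasing sequences of correct conditions of length at most $\kappa$ have correct lower bounds, namely the ones described above.

Let $q$ be correct, and let $Y\in V$ be a rooted subset of $\Gamma_\kappa$ of size $\kappa$. Define $q^Y$, of the same height as $q$, by adding the coordinates from $j[Y]$ that are missing in $q$. At a new coordinate $j(\beta)$, use $f_\beta$ followed by zeros. At a new coordinate $j(\beta,h)$, use $C_{\beta,h}\cup\{\kappa\}$. Since $j(h)\res\kappa=h$ and $j(h)(\kappa)<\kappa_1$, this is a correct condition. Moreover, $q^Y\leq j(r)$ for all $r\in g$ with $\dom(r)\subseteq Y$, and the domain of every $r\in g$ is contained in such a set $Y$.

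Now let $\mathcal A\in M_n[G'*F]$ be a maximal antichain of $j(\QQ_\kappa)$. It has size at most $\kappa_n$ there, and $j_n(\PP_\kappa)$ is $\kappa_n$-cc in $M_n$. So we can choose $Y$ such that $j(Y)$ contains the domains of $q$ and of all elements of $\mathcal A$. Take a common extension of $q^Y$ and an element of $\mathcal A$, and let $q'$ be its restriction to $j(Y)$. Then $q'$ is still a common extension. Each coordinate of $q'$ of the form $j(y)$ has $y\in Y$, and so it belongs to $\dom(q^Y)$. Hence $q'$ is correct.

There are only $\kappa^+$ such antichains and only $\kappa^+$ elements of $g$. A decreasing sequence of correct conditions of length $\kappa^+$ therefore generates the required filter.
\end{proof}

Given $g^*$, the map $j$ lifts to $V[G]$ and induces a normal ultrafilter on $\kappa$ in $V[G]$. Taking $n=1$, $G'=G$ and the condition of height $\kappa$ with empty domain, we see that $\kappa$ is measurable in $V[G]$.

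\begin{lemma}\label{lem:insert}
In $V[G]$, let $W$ be a normal ultrafilter on $\kappa$, let $A\in W$, and let $\beta<\kappa^+$. There are $\eta<\kappa^+$ and a normal ultrafilter $W'$ with $A\in W'$ and $\{\xi\mid f_\eta(\xi)>0\}\in W'$, such that $\{\xi\mid f_\eta(\xi)<f_\beta(\xi)\}\in W'$ in case $\{\xi\mid f_\beta(\xi)>0\}\in W$.
\end{lemma}

\begin{proof}
Let $e$ be the ultrapower map of $W$. In a set-generic extension of $L[U]$, the restriction of such a map to $L[U]$ is an iteration map $j_\nu$ (see \cite{Kunen}, and \cite{Sch} for a general version). The ultrapower $M_\nu[e(G)]$ is closed under countable sequences, and it is a $\sigma$-closed extension of $M_\nu$. If $\nu$ were infinite, then $\langle\kappa_i\mid i<\omega\rangle$ would lie in $M_\nu$, where $\kappa_\omega$ is regular. So $\nu=n$ for some $1\leq n<\omega$.

Write $e(G)=G'*F_0*g_0$, where $G'$ is $\PP_{\kappa+1}$-generic over $M_n$. Then $G'$ extends $G_\kappa$, and it is generic over $V$ by the chain condition. The rest of the forcing adds no subsets of $\kappa$ to $M_n[G']$, so $G'$ is a base.

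For all $(\beta',h)\in\Gamma_\kappa$ we have $\kappa\in e(C_{\beta',h})$. Thus each value $e(f_{\beta'})(\kappa)$ is either $0$ or at least $\kappa_1$. It follows that all conditions in $g_0$ of height at least $\kappa$ are correct.

Put $\delta=e(f_\beta)(\kappa)$, and fix names $\dot A$ and $\dot f_\beta$. Choose $(r,\dot q)\in F_0*g_0$ that forces over $M_n[G']$ that
\begin{equation}\label{eq:force}
\kappa\in j_n(\dot A)\quad\text{and}\quad j_n(\dot f_\beta)(\kappa)=\delta.
\end{equation}
We may assume that $\dot q^{F_0}$ has height at least $\kappa$. Pick a rooted set $Y=\{y_\xi\mid\xi<\kappa\}$, with its enumeration in $V$, such that $\dom(\dot q^{F_0})\subseteq j_n(Y)$. The sequences $x=\langle g(y_\xi)\mid\xi<\kappa\rangle$ and $z=\langle j_n(y_\xi)\mid\xi<\kappa\rangle$ belong to $M_n[G']$. By strengthening $r$ within $F_0$, we may assume that it forces the following statement:
\begin{itemize}
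\item[$(*)$] $\hgt(\dot q)\geq\kappa$ and $\dom(\dot q)\subseteq j_n(Y)$. Whenever $z_\xi\in\dom(\dot q)$, the part of $\dot q(z_\xi)$ below $\kappa$ is $x_\xi$, and if $z_\xi$ is an ordinal, then $\dot q(z_\xi)(\kappa)$ is $0$ or at least $\kappa_1$.
\end{itemize}

Let $k=j_{12}\res M_n$. Since $M_n$ is the $(n-1)$-th iterate of $M_1$, the map $k$ embeds $M_n$ elementarily into $M_{n+1}$, and $k\circ j_n=j_{n+1}$. Its critical point is $\kappa_1$, and $k(\kappa_1)=\kappa_2$. It fixes $\PP_{\kappa+1}$ pointwise, so it lifts to $k\colon M_n[G']\to M_{n+1}[G']$. We have $k(x)=x$ and $k(z)=\langle j_{n+1}(y_\xi)\mid\xi<\kappa\rangle$.

Choose an $M_{n+1}[G']$-generic filter $F\subseteq\RR_{n+1}$ in $V[G]$ with $k(r)\in F$. Applying $k$ to $(*)$ shows that $q_1=k(\dot q)^F$ is correct for the lift of $j_{n+1}$, and that $\dom(q_1)\subseteq j_{n+1}(Y)$. Pick $\eta\in\kappa^+\setminus Y$. Extend $q_1$ to $q_2$ by adding the coordinate $j_{n+1}(\eta)$, with the function that agrees with $f_\eta$ below $\kappa$, has the value $\kappa_1$ at $\kappa$, and is zero afterwards. Since $\kappa_1<\kappa_{n+1}$, this is a correct condition.

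Lemma \ref{lem:lift} gives a lift $j^*\colon V[G]\to M_{n+1}[G'*F*g^*]$ of $j_{n+1}$ with $q_2\in g^*$. Applying $k$ to \eqref{eq:force}, we obtain
\[
\kappa\in j^*(A),\qquad j^*(f_\beta)(\kappa)=k(\delta),\qquad j^*(f_\eta)(\kappa)=\kappa_1.
\]
If $\delta>0$, then $\delta\geq\kappa_1$ and hence $k(\delta)\geq\kappa_2>\kappa_1$. So the normal ultrafilter $W'$ derived from $j^*$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prec}]
Work in $V[G]$, and put $\II=\II^\kappa_{\prec ms}$. By Lemma \ref{lem:insert}, every $\II$-positive set has a positive subset on which some $f_\eta$ is nowhere zero. Likewise, every positive set on which $f_\beta$ is nowhere zero has a positive subset on which $0<f_\eta<f_\beta$ holds for some $\eta$. Hence, for every generic ultrafilter on $\pow(\kappa)/\II$, there is a sequence $\langle\beta_i\mid i<\omega\rangle$ such that the functions $f_{\beta_i}$ represent a strictly decreasing sequence of ordinals of the generic ultrapower.
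\end{proof}

\section{Concluding remarks and open questions}

The one question from \cite{HL} that we have not addressed is Question 17.4, which asks for a general correspondence between provable implications and provable inclusions of ideals. Theorem \ref{thm:LU} shows that such inclusions need not be provably strict, even when the consistency strengths of the two notions are far apart.

A measurable cardinal is necessary for the atomic quotients in Theorem \ref{thm:LU}(1). We do not know whether it is needed for the second part of that theorem.

\begin{question}
What is the consistency strength of a $\Delta^\forall_\omega$-Ramsey cardinal $\kappa$ with $\NN^\kappa_{nR}\in\II^\kappa_{\prec nR}$? What is that of an $\omega$-Ramsey cardinal $\kappa$ with $\NN^\kappa_{\omega R}\in\II^\kappa_{\prec wR}$?
\end{question}

The proof of Proposition \ref{prop:unique} relies on the absence of measures of positive order. This suggests a second problem.

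\begin{question}
Can $\II^\kappa_{\prec R}=\II^\kappa_{\prec ms}$ hold at a supercompact cardinal $\kappa$?
\end{question}

\end{document}
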